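\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Replica Cluster Variational Method: an exact instability criterion for the 2D random bond Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the linearized Replica Symmetric equations of the plaquette Cluster Variational Method to one scalar condition. It has the same form for the ferromagnetic and the spin-glass instability, on every regular planar lattice and for any distribution of the couplings. We then prove that the two conditions coincide on the Nishimori line, which places the tricritical point exactly on that line, and we obtain algebraic thresholds for the diluted model. Finally, we show that on large $\pm J$ samples the paramagnetic solution is already a saddle just below the Kikuchi temperature of the pure ferromagnet, whatever the density of ferromagnetic bonds. These are exact results about the approximation. They do not improve on the best estimates for the model itself.
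\end{abstract}

\maketitle

\section{Introduction}

The Bethe approximation ignores the short loops of a lattice, and with them the local frustration of a spin glass. Kikuchi's Cluster Variational Method (CVM) \cite{Kikuchi} treats the elementary plaquettes exactly, and its stationary points are the fixed points of Generalized Belief Propagation (GBP) \cite{YFW}. Rizzo, Lage-Castellanos, Mulet and Ricci-Tersenghi applied it to the replicated free energy and obtained closed equations for the disorder average \cite{Rizzo}.

The same authors computed the phase diagram of the $\pm J$ model on the square and triangular lattices \cite{LMRR}. They iterated numerically a coupled linear system for two numbers and three functions, and watched whether a perturbation grew. The ferromagnetic and spin-glass lines were observed to meet on the Nishimori line, at densities of ferromagnetic bonds $\rho^{cr}\simeq0.85$ and $0.78$. Following \cite{GBPGF}, they also asked whether a population dynamics gives the temperature at which GBP leaves the paramagnet on a large sample.

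In this work we treat these points analytically. We reduce the linear system to one operator and one scalar equation, we prove the meeting on the Nishimori line, and we bound the instability temperature of large samples.

The limits of these results should be stated plainly. We know of no earlier reduction of this kind for the replica CVM, but solving an approximation does not make it more accurate. The duality values $\rho^{cr}\simeq0.8908$ and $0.8360$ \cite{Ohzeki}, which agree with simulations, remain much better estimates. On the square lattice the rigorous bound $\rho^{cr}\ge(2+\sqrt2)/4$ \cite{AB,PW} is also known. We improve on neither, and we do not address the expected absence of a spin-glass phase in the true model.

Section \ref{sec:RS} recalls the equations. Section \ref{sec:PD} derives the criterion and its consequences. Section \ref{sec:SI} deals with single instances, and section \ref{sec:C} concludes.

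\section{The Replica Symmetric equations}
\label{sec:RS}

We consider $H=-\sum_{(ij)}J_{ij}s_is_j$ on a regular planar lattice with coordination number $z$ and plaquettes of $k$ sides. The square lattice has $(z,k)=(4,4)$ and the triangular one $(6,3)$. The inverse temperature is absorbed into couplings and fields, so that the $\pm J$ model has $P(J)=\rho\,\delta(J-\beta)+(1-\rho)\delta(J+\beta)$.

A link sends a field $u$ to each of its ends. A plaquette sends to each of its links a coupling $U$ and two fields, which we collect in $\phi(s_1,s_2)=u_1s_1+u_2s_2$. We write $\doteq$ for equality up to an additive constant. The update of a link $(ij)$ lying between plaquettes $a$ and $b$ is
\begin{equation}
u s_j\doteq\ln\sum_{s_i}\exp\Big[(J+U^a+U^b)s_is_j+\phi^a+\phi^b+s_i\sum_{\alpha=1}^{z-1}u_\alpha\Big].
\label{eq:link}
\end{equation}
For a plaquette with sites $1,\dots,k$, let $l$ run over the $k-1$ links other than $(12)$, and let $x_l$ be the product of the two spins of link $l$. Then
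\begin{equation}
Us_1s_2+\phi+us_1+u's_2\doteq\ln\!\!\sum_{s_3,\dots,s_k}\!\!\exp\Big[\sum_l\big((J_l+U_l)x_l+\phi_l\big)+\sum_{i=3}^ks_i\sum_{\alpha=1}^{z-2}u_{i\alpha}\Big].
\label{eq:plaq}
\end{equation}
Here $u$ and $u'$ are the messages that enter sites 1 and 2 along the plaquette.

The Replica Symmetric equations \cite{Rizzo,LMRR} require the coefficients on the two sides of (\ref{eq:link}) and (\ref{eq:plaq}) to have the same law. On each side the messages are independent, with laws $q(u)$ and $Q(U,u_1,u_2)$, and $Q$ is symmetric under $u_1\leftrightarrow u_2$.

In the paramagnet all small fields vanish, and the law $a_0(U)$ solves
\begin{equation}
\tanh U=\prod_l\tanh(J_l+U_l).
\label{eq:para}
\end{equation}
Square brackets will denote averages over $P(J)$ and $a_0(U)$, and angular brackets thermal averages at zero small fields.

\section{Phase boundaries from a scalar criterion}
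\label{sec:PD}

\subsection{Reduction of the linearized equations}

The ferromagnetic instability concerns the first moments of the small fields. The spin-glass instability concerns the second moments of a solution that is invariant under reversal of all small fields. We treat both together, with $r=1$ or $r=2$ real replicas respectively, and set
\begin{equation}
\tau_i=\prod_{a=1}^rs_i^a,\qquad m=\int q(u)\,u^r\,du .
\end{equation}
On a link $(12)$ we define $\bar\tau=(\tau_1+\tau_2)/2$.

Since $\phi=s_1(u_1+xu_2)$ with $x=s_1s_2$, the symmetry of $Q$ gives
\begin{equation}
\mathbb{E}\Big(\prod_{a=1}^r\phi(s_1^a,s_2^a)\,\Big|\,U\Big)=\Phi(U,x)\,\bar\tau,\qquad
\Phi(U,x)=\mathbb{E}\big((u_1+xu_2)^r\,\big|\,U\big).
\label{eq:Phi}
\end{equation}
Indeed, when $\bar\tau=0$ the left side is proportional to the conditional mean of $u_1-u_2$ (for $r=1$) or of $u_1^2-u_2^2$ (for $r=2$), and both vanish. When $\bar\tau\neq0$, either $r=1$ and $x=1$, or $r=2$ and $x=\pm1$ is common to the two replicas.

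We introduce three objects that depend only on the paramagnetic solution:
\begin{align}
(\K_rf)(U,x)&=\Big[\Big\langle\sum_lf(U_l,x_l)\,\bar\tau_l\Big\rangle_{x}\,\Big|\,U\Big],\label{eq:K}\\
\ell_r(f)&=\big[\langle f(U^a,x)\,\delta_{\tau_i,\tau_j}\rangle\big],\\
c_r&=\big[\langle\tau_i\tau_j\rangle\big]=\big[\tanh^r(J+U^a+U^b)\big].
\end{align}
In (\ref{eq:K}) each replica is a chain with couplings $J_l+U_l$ and ends fixed to $s_1=1$, $s_2=x$. The disorder is conditioned on the value of $U$ in (\ref{eq:para}). In the other two lines each replica is a single link with coupling $J+U^a+U^b$. Note that $\ell_r(1)=(1+c_r)/2$.

Expand (\ref{eq:plaq}) to first order in the small fields, multiply the results for the $r$ replicas and average at fixed $U$. For $r=2$ the products of different messages drop out, because the messages are independent and centered given the $U$'s. The change of $U$ is of second order in the small fields and does not affect the linear equations. Using $\sum_l\bar\tau_l=1+\sum_{i\ge3}\tau_i$ we get
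\begin{equation}
\Phi+2m=\K_r\Phi+(z-2)\,m\,(\K_r1-1).
\end{equation}
The same steps applied to (\ref{eq:link}) give
\begin{equation}
m=2\ell_r(\Phi)+(z-1)\,c_r\,m .
\end{equation}
In terms of $\Xi=\Phi+(z-2)m$ these equations become
\begin{equation}
(\K_r-1)\,\Xi=2m,\qquad 2\ell_r(\Xi)=(z-1-c_r)\,m .
\label{eq:lin}
\end{equation}
Wherever $\K_r-1$ is invertible, the paramagnet therefore has a zero mode if and only if
\begin{equation}
\boxed{\;\Delta_r\equiv4\,\ell_r\big((\K_r-1)^{-1}1\big)+c_r-(z-1)=0\;}
\label{eq:crit}
\end{equation}

The ferromagnetic boundary is a zero of $\Delta_1$ and the spin-glass boundary a zero of $\Delta_2$. The condition involves no deconvolution, and it does not depend on the scheme used to iterate the equations.

\subsection{The Nishimori line}

Suppose now that
\begin{equation}
P(-J)=e^{-2J}P(J),
\label{eq:NL}
\end{equation}
which for the $\pm J$ model means $2\rho-1=\tanh\beta$. Property (\ref{eq:NL}) is preserved when independent couplings are added, and when their hyperbolic tangents are multiplied. We take $a_0$ to have it too, as does any limit of the iteration of (\ref{eq:para}) from $U=0$.

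For a function $f(U)$ define $\tilde f(U,x)=f(xU)$. We show that
\begin{equation}
\K_2\tilde f=\widetilde{\K_1f},\qquad \ell_2(\tilde f)=\ell_1(f),\qquad c_2=c_1 .
\label{eq:inter}
\end{equation}
The tool is Nishimori's gauge transformation \cite{Nishimori}. That gauge symmetry ties the multicritical point to this line is an idea of Le Doussal and Harris \cite{LDH}. What has to be checked here is that it survives the conditioning on $U$.

Write $(J_l,U_l)=\eta_l(\hat J_l,\hat U_l)$, where $\eta_l=\pm1$ and the hatted pair represents $(J_l,U_l)$ up to an overall sign. Set $\hat h_l=\hat J_l+\hat U_l$ and $\tanh\hat U=\prod_l\tanh\hat h_l$, so that $U=\hat U\prod_l\eta_l$.

By (\ref{eq:NL}), at fixed hatted variables the $\eta_l$ are independent, with weights proportional to $e^{\eta_l\hat h_l}$. The sign of $U$ then has odds $e^{2|U|}$, whatever the hatted variables are. Hence the law of the hatted variables given $U$ depends only on $|U|$. Given these variables and $U\ne0$, the $\eta_l$ have the above weights with their product fixed. For $U=0$ the product is a fair sign.

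Let $x_l$ be the link variables of the first replica. They have weights $e^{\eta_l\hat h_lx_l}$ and product $x$. Therefore the variables $\eta_l'=\eta_lx_l$ have weights $e^{\eta'_l\hat h_l}$ and product $x\prod_l\eta_l$. In other words, the pairs $(x_lJ_l,x_lU_l)$ have exactly the law of the disorder conditioned on the value $xU$.

After the gauge transformation by the first replica, the second replica becomes $\tau$. It is a Gibbs sample for the transformed disorder, with $\tau_1=\tau_2=1$. Moreover $\tilde f(U_l,x_l)$ is $f$ evaluated at the transformed $U_l$. This proves the first identity in (\ref{eq:inter}). The other two follow from the same transformation on one unconstrained link, with $(J,U^a,U^b)$ in place of $(J_l,U_l)$.

It follows that if $(m,\Xi)$ solves (\ref{eq:lin}) for $r=1$, then $(m,\tilde\Xi)$ solves it for $r=2$. In particular,
\begin{equation}
\Delta_1=\Delta_2\qquad\text{on the Nishimori line,}
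\end{equation}
wherever both are defined. The two instability lines thus meet the Nishimori line at the same point, for every coupling distribution obeying (\ref{eq:NL}). For the $\pm J$ model this tricritical point is $\rho^{cr}=(1+\tanh\beta^{cr})/2$, where $\beta^{cr}$ is a root of the single equation (\ref{eq:crit}).

\subsection{Cases that close algebraically}

As a check, take the pure ferromagnet, with $t=\tanh(\beta+U)$ and $\tanh U=t^{k-1}$. Now $\K_1$ is a number, and (\ref{eq:crit}) reads
\begin{equation}
(1+c)^2=(z-1-c)\sum_{i=3}^k\langle s_1s_i\rangle ,
\end{equation}
with correlations computed on a ring of $k$ links of strength $t$. In terms of $w=t+1/t$ its solutions with $t<1$ are
\begin{align}
\text{triangular:}\quad&w=3,& e^{2\beta_K}&=5/3,\label{eq:pt}\\
\text{square:}\quad&w^2-w-4=0,& e^{2\beta_K}&=(5+\sqrt{17})/4.\label{eq:ps}
\end{align}
These are the known Kikuchi temperatures, $T_K\simeq3.915$ and $2.426$.

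The criterion also closes for the diluted ferromagnet at zero temperature, where $J=\infty$ with probability $p$ and $J=0$ otherwise. This distribution obeys (\ref{eq:NL}), so it suffices to take $r=1$. Call a link \emph{rigid} if $J+U=\infty$, and let $s$ be the probability of this event. Then $U=\infty$ with probability $s^{k-1}$, and
\begin{equation}
1-s=(1-p)(1-s^{k-1}),\qquad c=1-(1-s)(1-s^{k-1}).
\end{equation}

A function of $U$ is now a pair $(f_0,f_\infty)$, and its mean on a rigid link is $g=s^{k-2}f_\infty+(1-s^{k-2})f_0$. If $U=\infty$ the whole chain is rigid. If $U=0$, each link joined to an end of the chain by rigid links, and itself rigid, has $\langle\bar\tau_l\rangle=1$. The non-rigid links contribute $1$ in total, and all other links contribute $0$. Thus
\begin{gather}
(\K f)_\infty=(k-1)g,\qquad(\K f)_0=f_0+2g\sum_{j=1}^{k-2}\frac{s^j-s^{k-1}}{1-s^{k-1}},\\
\ell(f)=s^{k-1}f_\infty+\tfrac12(1+s)(1-s^{k-1})f_0 .
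\end{gather}

On the triangular lattice $(\K-1)f=1$ gives $f_\infty=2f_0=1/s$. On the square lattice it gives $g=(1+s+s^2)/(2s+4s^2)$ and $f_\infty=3g-1$. Substituting in (\ref{eq:crit}) and removing a factor $1-s$, we obtain:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
lattice & criterion & $p_{Bethe}$ & $p_{Kikuchi}$ & $p_{exact}$\\\hline
square & $s^5+2s^4+s^3-5s^2+1=0$ & $1/3$ & $0.4355$ & $1/2$\\\hline
triangular & $s^2+2s-1=0$ & $1/5$ & $1-1/\sqrt2$ & $2\sin(\pi/18)$\\\hline
\end{tabular}
\end{center}
The last column gives the bond percolation thresholds. For the $\pm J$ model at positive temperature $a_0$ is not known explicitly, and we do not evaluate (\ref{eq:crit}) here.

\section{Connection to single instances}
\label{sec:SI}

Zhou and Wang attributed the first magnetized solutions on single samples to regions of low frustration \cite{ZW}, an explanation also discussed in \cite{LMRR}. We now draw a quantitative consequence from this picture.

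At a paramagnetic stationary point, let $C_R$ be the matrix of spin correlations in the belief of region $R$. Imposing small magnetizations $m_i$ on that belief costs a minimal relative entropy $\frac12m^TC_R^{-1}m$. The Hessian of the Kikuchi free energy in the magnetizations is therefore (see also \cite{RRT})
\begin{equation}
\mathcal H=\sum_PC_P^{-1}-\sum_LC_L^{-1}+I .
\end{equation}
For a link $L=(ij)$ of a plaquette $P$, let $t=\tanh(J_L+U_L)$, where $U_L$ comes from the other plaquette containing $L$. Let $y$ be the product of the same quantity over the remaining links of $P$. We show in the Appendix that
\begin{gather}
m^T\mathcal Hm=\frac14\sum_P\sum_{L\subset P}\sum_\pm\Big[\frac1z-F(\pm t,\pm y)\Big](m_i\pm m_j)^2,\label{eq:H}\\
F(t,y)=\frac{(1+ty)(t-y)}{(1-ty)(1+t)(1+y)} .\nonumber
\end{gather}

In the pure model $y=t^{k-1}$. On the triangular lattice $F=(w-1)/(w^2+w)$ and $e^{2\beta}=(w+2)/w$. On the square lattice $F=(w^2-2)/(w^3+w^2-2w)$ and $e^{2\beta}=(w+1)/(w-1)$. Hence a finite pure solution $U_*$ exists for $e^{2\beta}<k-1$. In this range, by (\ref{eq:pt}) and (\ref{eq:ps}),
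\begin{equation}
\epsilon\equiv F(t,t^{k-1})-1/z>0\quad\text{if and only if}\quad T<T_K .
\end{equation}

Fix such a $T<T_K$ and any $\pm J$ sample on a torus. The update (\ref{eq:para}) maps the set $\{|U_l|\le U_*\}$ into itself. It is a contraction there in the maximum norm. Indeed, with $|\tanh(J_l+U_l)|=e^{-\theta_l}$,
\begin{equation}
\sum_l\Big|\frac{\partial U}{\partial U_l}\Big|=\frac{\sum_l\sinh\theta_l}{\sinh\sum_l\theta_l}<1 .
\end{equation}
The inequality remains strict when some $\theta_l$ is infinite, so it is uniform by compactness. Each sample thus has a unique paramagnetic solution in this set, reached by iteration from $U=0$. Inside a box containing only ferromagnetic bonds, the contraction shows that its messages approach $U_*$ exponentially with the distance from the boundary, whatever lies outside.

Take such a box of side $n$, and choose $m_i=1$ inside it and $m_i=0$ outside. In (\ref{eq:H}) each pair $(P,L)$ deep in the box contributes $-\epsilon$, up to an exponentially small error. The boundary contributes $O(n)$. The total is negative once $n$ exceeds a value $n(T)$ that does not depend on the sample.

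A sample of $N$ spins contains of order $N/n^2$ disjoint boxes. Each is entirely ferromagnetic, independently, with probability at least $\rho^{zn^2/2}$. We conclude that \emph{for every $\rho>0$ and every $T<T_K$ with $e^{2\beta}<k-1$, the paramagnet is not a local minimum of the Kikuchi free energy, with probability tending to one as $N\to\infty$.}

The limit of local stability of large samples therefore cannot be any $\rho$-dependent temperature below $T_K$, such as one obtained by population dynamics. The sizes required are exponential in $n(T)^2$, so there is no conflict with the data of \cite{LMRR} at $N=256^2$. The statement concerns the free energy, and not the convergence of a particular GBP schedule.

\section{Conclusions}
\label{sec:C}

Both instabilities of the paramagnet in the plaquette replica CVM are governed by the scalar equation (\ref{eq:crit}), on every regular planar lattice and for any coupling distribution. A gauge transformation maps the ferromagnetic zero mode onto a spin-glass zero mode on the Nishimori line, which proves what had been observed numerically. The criterion gives algebraic thresholds for the diluted model. Large single samples, in contrast, lose local stability no later than the pure ferromagnet does. Extending the reduction to larger regions and to the non-linear equations remains open.

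\section*{Appendix: The Hessian on a plaquette}

Consider a ring with link strengths $t_L$ and let $D=\prod_Lt_L$. The correlation of two sites is $(A+A')/(1+D)$, where $A$ and $A'$ are the products of the $t_L$ along the two arcs joining them. Define
\begin{equation}
C(t)=\begin{pmatrix}1&t\\t&1\end{pmatrix},\qquad M=\sum_LC(t_L)^{-1}-I .
\end{equation}
If $t_\pm$ are the strengths on the two sides of site $i$, then
\begin{equation}
(Mf)_i=f_i+\sum_\pm\frac{t_\pm^2f_i-t_\pm f_{i\pm1}}{1-t_\pm^2}.
\end{equation}
This vanishes when $f$ is a product along an arc passing through $i$, in either direction. Hence $MC_P$ is diagonal. Taking $f_i=1+D$ and $f_{i\pm1}=t_\pm+D/t_\pm$ gives $(Mf)_i=1-D$, so
\begin{equation}
C_P^{-1}=\frac{1+D}{1-D}\,M .
\end{equation}

Every link lies in two plaquettes and every site in $z$ of them. Therefore $\mathcal H$ is the sum over pairs $(P,L)$ of the $2\times2$ matrices
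\begin{equation}
\frac{1+D}{1-D}\Big(C(t)^{-1}-\frac I2\Big)-\frac12\,C(c)^{-1}+\frac I{2z},
\end{equation}
where $D=ty$ and $c=(t+y)/(1+ty)$ is the link correlation. Since $1\pm c=(1\pm t)(1\pm y)/(1+D)$, the eigenvalues on the vectors $(1,\pm1)$ are $\frac12[1/z-F(\pm t,\pm y)]$. This is (\ref{eq:H}).

\end{document}
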